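\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Descend}{\textsc{Descend}}

\title{Multi-Criteria Max-TSP at Single-Criterion Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give deterministic approximation algorithms for Max-TSP with any fixed number
of objective functions. Their ratios are $\frac{49}{68}-\eps$ for Max-ATSP and
$\frac45-\eps$ for Max-STSP. The previous ratios, $\frac12$ and $\frac23$, were
achieved by randomized algorithms. Since $\frac{49}{68}>0.72$, the first result
also improves on the ratio $\frac7{10}$ for Max-ATSP with a single objective.
The second matches the best single-criterion ratio up to $\eps$.
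\end{abstract}

\section{Multi-Criteria Traveling Salesman Problem}

\subsection{Traveling Salesman Problem}

In Max-TSP, we are given a complete graph $G=(V,E)$ on $n$ vertices with weights
$w:E\to\mathbb N$, and we look for a heaviest Hamiltonian cycle. The problem is
called Max-STSP for undirected graphs and Max-ATSP for directed graphs. A
\emph{collection of paths} is an edge set that forms vertex-disjoint paths.
Every such collection extends to a Hamiltonian cycle, so it suffices to find a
heavy one.

For Max-STSP, Serdyukov~\cite{Ser} obtained the ratio $3/4$, and the best known
ratio is $4/5$, due to Dudycz et al.~\cite{DMPR}. For Max-ATSP, Kaplan et
al.~\cite{KLSS} and Paluch et al.~\cite{PEZ} obtained $2/3$, and
Paluch~\cite{Pal20} obtained $7/10$. The ratio $3/4$ was announced in an earlier
preprint~\cite{Pal14}. According to~\cite{Pal20}, a fully detailed version of
that argument would be considerably longer, and we are not aware of one.

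\subsection{Multi-Criteria Optimization}

In $k$-criteria Max-TSP, the weights are vectors
$w=(w_1,\dots,w_k):E\to\mathbb N^k$. Inequalities between vectors, or between a
vector and a number, refer to all components. A set $\mathcal P$ of Hamiltonian
cycles is an \emph{$\alpha$ approximate Pareto curve}~\cite{PY} if every
Hamiltonian cycle $\hat H$ satisfies $w(H)\ge\alpha w(\hat H)$ for some
$H\in\mathcal P$. An \emph{$\alpha$ approximation} computes such a set.

Bl\"aser, Manthey, and Putz~\cite{BMP} gave the first algorithms, with ratios
$\frac1k-\eps$ for Max-STSP and $\frac1{k+1}-\eps$ for Max-ATSP.
Manthey~\cite{Man} raised these to $\frac23-\eps$ and $\frac12-\eps$, and
Gla\ss er et al.~\cite{GRW} removed the $\eps$. All of these algorithms are
randomized. Manthey~\cite{ManDet} also gave deterministic algorithms with ratios
$\frac1{2k}-\eps$ and $\frac1{4k-2}-\eps$. The ratios $2/3$ and $1/2$ are the
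most that can be guaranteed by deleting edges from one cycle cover. To our
knowledge, they have not been exceeded for any $k\ge2$.

\subsection{New Results}

For all fixed $k\ge1$ and $\eps>0$, we obtain deterministic polynomial-time
algorithms with ratio
\begin{itemize}
\item $\frac{49}{68}-\eps$ for $k$-criteria Max-ATSP (Theorem~\ref{thm:atsp}) and
\item $\frac45-\eps$ for $k$-criteria Max-STSP (Theorem~\ref{thm:stsp}).
\end{itemize}
The first result improves on~\cite{Pal20} already for $k=1$, although it does not
reach the $3/4$ announced in~\cite{Pal14}.

Apart from standard polyhedral tools, we use one external result: a theorem of
Bosch-Calvo et al.~\cite{BGKN} on triangle-free $2$-matchings. It is needed only
for Max-STSP.

\section{Outline and Idea}

The strong single-criterion algorithms build several collections of paths and
keep the heaviest. This fails for $k\ge2$, as different objectives may prefer
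different collections. We therefore build one collection and balance all
objectives while doing so. As in~\cite{BMP,Man}, we first guess the heavy edges,
so that all remaining edges are light.

\begin{description}
\item[Directed graphs:] We round half of a solution $x$ of the subtour LP to a
matching $M$. Then we add a relaxed cycle cover, which gives a multigraph of
maximum degree three and weight about $\frac32w(x)$. Such a multigraph contains a
collection of paths with almost half of its weight, unless it has certain
\emph{bad} cycles of length two. A local search keeps bad cycles so rare that
repairing them costs only about $\frac1{17}w(x)$. If the local search gets stuck,
it yields an inequality that cuts off $x$.

\item[Undirected graphs:] We compute a heavy cycle cover $C$ without triangles.
From $C$ we build an auxiliary graph whose matchings encode collections of paths.
Its matching polytope contains a point of weight about
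$\frac35w(C)+\frac15w(H)$ for every tour $H$.
\end{description}

Several ingredients have predecessors. Combining a cycle cover with a matching is
due to Serdyukov~\cite{Ser}. Our gadget for pairs of opposite edges is a variant
of the half-edges of~\cite{PEZ}. Letting a new edge displace the outgoing edges
of oriented cycles is the idea behind~\cite[Lemma~1]{DMPR}. Alternating paths are
cut into pieces to balance several objectives in~\cite{CVZ,GRSZ}. Our potentials
follow Blackwell~\cite{Bla}, and turning a failed rounding into a cut is the
round-or-cut method~\cite{CFLP}.

Section~\ref{sec:dec} treats multigraphs of maximum degree three, and
Section~\ref{sec:ls} develops the local search. Section~\ref{sec:alg} contains
the algorithms, and Section~\ref{sec:rem} lists what remains open. Throughout, we
identify sets with their incidence vectors, extend weights linearly, and write
$s_+=\max\{s,0\}$.

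\section{Decompositions}\label{sec:dec}

We consider loopless directed multigraphs in which every vertex is marked as a
\emph{fork} or as a \emph{join}. A fork has indegree at most one and outdegree at
most two. A join has indegree at most two and outdegree at most one. A cycle of
length two is \emph{bad} if it consists of a fork and a join. The multigraph is
\emph{tame} if it has no bad cycle.

Two edges \emph{conflict} if they have the same tail or the same head. Parallel
edges have two conflicts. An edge from a join to a fork is \emph{free}. Free
edges have no conflicts.

\subsection{Controlling the Cycles}

We are going to color the edges of a tame multigraph $Z$ red and blue. The
following lemma provides a sparse graph $\Gamma$ of pairs that must not both be
red. Every cycle of $Z$ that $\Gamma$ does not take care of contains two parts
whose colors can be chosen last.

\begin{lemma}\label{lem:gamma}
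Let $Z$ be tame. In polynomial time, we can compute a bipartite multigraph
$\Gamma$ whose nodes are the edges of $Z$, a tame multigraph $Z^*$, and a path
$P(g)$ of $Z$ for every edge $g$ of $Z^*$, with the following properties.
\begin{enumerate}
\item Conflicting edges of $Z$ are adjacent in $\Gamma$. If $g$ and $g'$ conflict
in $Z^*$, then some edge of $P(g)$ is adjacent in $\Gamma$ to some edge of
$P(g')$.
\item Every component of $\Gamma$ has at most one cycle. If $g$ is free, then
$P(g)$ lies in a component $T(g)$ that is a tree and meets no other $P(g')$.
\item Every cycle of $Z$ that is an independent set of $\Gamma$ is the
concatenation of the paths $P(g)$ along a cycle of $Z^*$ with at least two free
edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $Z^*=Z$ and $P(g)=T(g)=\{g\}$, and $\Gamma$ has one edge for each
conflict. Edges are only ever added to $\Gamma$. We keep $Z^*$ tame and maintain
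two invariants.
\begin{itemize}
\item[(a)] Every cycle of $Z$ that is independent in $\Gamma$ is the
concatenation of the paths $P(g)$ along a cycle of $Z^*$.
\item[(b)] The nodes of $\Gamma$ are partitioned into trees $T(g)\supseteq P(g)$
for $g\in Z^*$, and further trees that are components of $\Gamma$. Any two edges
of $P(g)$ have even distance in $T(g)$. The edges of $\Gamma$ outside of the
trees correspond bijectively to the conflicts of $Z^*$. They connect the first
edges of the two paths for a common tail, and the last edges for a common head.
\end{itemize}
To \emph{separate} $g$ and $g'$ means to make the first edges of $P(g)$ and
$P(g')$ adjacent in $\Gamma$. After that, cycles of $Z^*$ through both $g$ and
$g'$ are irrelevant for (a).

Suppose that a free edge $g=(h,t)$ is followed by an edge $g'=(t,t')$ into a fork
$t'$. Let $g''=(t,z)$ be the other edge out of $t$, if there is one. Then
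$z\ne h$ by tameness. If $z$ is a fork too, we choose the names such that
$(z,h)\in Z^*$ implies $(t',h)\in Z^*$. The only possible conflict of $g'$ is the
one with $g''$. We separate $g$ and $g'$. Now $T(g)$, $T(g')$, and $T(g'')$ (if
it exists) together form a tree $T$. We delete $t$ and its edges from $Z^*$ and
distinguish three cases.

First, if $g''$ does not exist, then every cycle through $t$ used $g$ and $g'$,
and $T$ is a component of $\Gamma$.

Second, suppose that $z$ is a join or $(z,h)\notin Z^*$. We insert an edge
$(h,z)$ with path $P(g)P(g'')$ and tree $T$. This creates no bad cycle. The
distances within the new path are even, since $P(g)$ and $P(g'')$ are both
attached to $P(g')$. The new edge inherits the conflict of $g''$ at $z$, if any,
and has no other. Cycles that used $g$ and $g''$ now use $(h,z)$.

Third, suppose that $z$ is a fork and $(z,h)\in Z^*$. Then the edges into $h$ are
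$(z,h)$ and $(t',h)$, and $g''$ conflicts only with $g'$. We also separate $g''$
and $(z,h)$, and we make $T$ a part of $T((z,h))$. A cycle through $t$ that
avoided $g'$ could not visit $t'$. So it used both $g''$ and $(z,h)$.

In all cases, the invariants are preserved. If a free edge is preceded by an edge
out of a join, we proceed symmetrically, with directions reversed and with forks
and joins interchanged. Each step removes a vertex, so eventually no step
applies.

At that point, consider a cycle of $Z^*$ with both forks and joins. A maximal run
of forks on it is preceded by a free edge, so it consists of a single vertex. The
same holds for joins. Hence the cycle alternates between forks and joins. By
tameness, it has at least two free edges.

The remaining cycles consist only of forks or only of joins, and they are
pairwise disjoint. In each of them, we separate two edges. This establishes
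Property~3.

An edge between two forks has no conflict at its head, so we count such a last
separation as a conflict at the head. For edges between two joins, we count it as
a conflict at the tail. Then contracting all trees turns $\Gamma$ into a union of
two matchings, one for heads and one for tails. Free edges of $Z^*$ become
isolated nodes. This proves Property~2. A cycle of $\Gamma$ passes through an
even number of trees, and it uses a path of even length in each. Thus $\Gamma$ is
bipartite. Property~1 follows from the initialization and from~(b).
\end{proof}

\subsection{Finding Decompositions}

\begin{theorem}\label{thm:dec}
Let $Z$ be tame, and let $w$ consist of $k$ nonnegative weight functions with
$w(e)\le\frac{\eps^3}{4k^2}\,w(Z)$ for all $e\in Z$. Then we can find a
collection $P\subseteq Z$ of paths with $w(P)\ge(\frac12-\eps)\,w(Z)$ in
polynomial time.
\end{theorem}

\begin{proof}
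We discard objectives that vanish on $Z$ and scale the others to $w_i(Z)=1$. The
\emph{mass} of $e$ is $\sum_iw_i(e)$, so the total mass is at most $k$. Let
$\sigma=\eps^2/k$.

We use the following procedure to color a bipartite graph on edges of $Z$ in
which every component has at most one cycle. In each component of mass more than
$\sigma$, we delete a node of the cycle, if there is one, and root the resulting
trees. As long as some subtree has mass more than $\sigma$, we delete the root of
a minimal such subtree. Altogether, at most $2k/\sigma$ nodes are deleted, and
all remaining components have mass at most $\sigma$. We color them properly, one
after another. The two colorings of a component change the current difference
$d=w(\text{red})-w(\text{blue})$ by vectors $\pm v$, and we choose the one whose
inner product with $d$ is not positive. Then $\|d\|_2^2$ grows by at most
$\|v\|_2^2$, which is at most $\sigma$ times the mass of the component.

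Now take $\Gamma$ and $Z^*$ from Lemma~\ref{lem:gamma}. In a first phase, we
apply the procedure to all components of $\Gamma$ except for the trees $T(g)$ of
free edges $g$. Call a non-free edge $g$ of $Z^*$ red if all edges of $P(g)$ are
red. By Property~1, there are no conflicts among the red and the free edges of
$Z^*$. So the cycles formed by these edges are disjoint. In each such cycle that
has at least two free edges, we separate two free edges. This links the trees
$T(g)$ in pairs and yields a forest. In a second phase, we apply the procedure to
this forest, continuing with the same vector $d$.

Let $P$ be the set of red edges of $Z$. It has no conflicts. A cycle in $P$ would
be independent in $\Gamma$. By Property~3, it would correspond to one of the
cycles in which we have just separated two edges, which is impossible. Thus $P$
is a collection of paths. We have deleted at most $4k/\sigma=4k^2/\eps^2$ edges,
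of total weight at most $\eps$. Furthermore, $\|d\|_2\le\sqrt{\sigma k}=\eps$.
Hence $w(P)\ge(1-2\eps)/2$.
\end{proof}

\section{Local Search}\label{sec:ls}

From now on, $k$ and $\eps\le1/10$ are fixed, and $1/\eps$ is an integer. The
constants in $O(\cdot)$ depend only on $k$ and $\eps$, and $O(\cdot)$ terms may
have either sign. We choose $\delta>0$ sufficiently small in terms of $k$ and
$\eps$, with $1/\delta$ an integer, and we put $\eta=\delta^2$.

Let $\cS$ be a family of subsets of a ground set $F$. A \emph{neighbor} of
$A\in\cS$ is a set $A'\in\cS$ with $1\le|A\triangle A'|\le8/\delta$. Given
\emph{rates} $y(A')\ge0$ for the neighbors of $A$ and a function $f$ on $\cS$,
let
\[
 \partial f=\sum_{A'}y(A')\bigl(f(A')-f(A)\bigr).
\]
In particular, $\partial A_e=\sum_{A'}y(A')(A'_e-A_e)$. The rates are a
\emph{steering from $A$ to $b\in[0,1]^F$} if
\begin{equation}\label{eq:steer}
 \bigl|\partial A_e-(b_e-A_e)\bigr|\le\delta\,(A_e+b_e)\qquad\text{for all }e\in F.
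\end{equation}
The neighbors that differ from $A$ in $e$ have total rate
$|\partial A_e|\le2(A_e+b_e)$. So the sum of all rates is at most $4|F|$. For
fixed $A$, condition~\eqref{eq:steer} is a system of linear inequalities in $y$
and $b$. Thus the points to which $A$ can be steered form a convex set.

\subsection{Existence of Steerings}

\begin{lemma}\label{lem:match}
Let $\cS$ be the family of all matchings of a multigraph that cover a given node
set $R$. Assume that every path of four edges contains an edge with no endpoint
in $R$. Then, for all $A,B\in\cS$, there is a steering from $A$ to $B$ that uses
only neighbors $A'\subseteq A\cup B$ and removes every edge of $A\setminus B$ at
rate at least one.
\end{lemma}

\begin{proof}
Call an edge \emph{loose} if it has no endpoint in $R$, and let $\ell=1/\delta$.
We treat each alternating path or cycle $K$ of $A\triangle B$ separately. If $K$
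has fewer than $\ell$ loose edges, then $|K|\le4\ell$, and we give rate one to
$A\triangle K$.

Otherwise, we number the loose edges along $K$. For each $j\in\{1,\dots,\ell\}$,
we cut $K$ at the loose edges whose number is $j$ modulo $\ell$. This leaves
segments, which may be single nodes. For each segment, we exchange $A$ and $B$ on
it and also remove the adjacent cut edges that belong to $A$. The result is a
matching. It covers $R$ because cut edges are loose. A segment has at most
$2\ell-2$ loose edges, so at most $8\ell$ edges change. Unless the result equals
$A$, we add $\delta$ to its rate.

Every loose edge is cut for exactly one $j$. Hence edges of $B\setminus A$ are
added at rate $1-\delta$ or $1$, and edges of $A\setminus B$ are removed at rate
$1$ or $1+\delta$.
\end{proof}

A \emph{triangle-free $2$-matching} of a simple undirected graph is an edge set
of maximum degree two without a cycle of length three.

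\begin{theorem}[Bosch-Calvo et al.~{\cite[Theorem 2]{BGKN}}]\label{thm:bgkn}
Let $v$ be nonnegative rational edge weights, and let $A$ and $B$ be
triangle-free $2$-matchings with $v(A)<(1-\delta)v(B)$. Then there is a trail $K$
of at most $7/\delta$ edges such that $A\triangle K$ is a triangle-free
$2$-matching and $v(A\triangle K)>v(A)$.
\end{theorem}

\begin{lemma}\label{lem:tri}
Let $\cS$ be the family of triangle-free $2$-matchings of a graph. Then there is
a steering from $A$ to $B$ for all $A,B\in\cS$.
\end{lemma}

\begin{proof}
It suffices to show that $(1-\delta)B-A$ lies in the cone spanned by the vectors
$A'-A$ for neighbors $A'$. If not, then Farkas' lemma yields rational weights $v$
with $v(A)<(1-\delta)v(B)$ and $v(A')\le v(A)$ for all neighbors $A'$. Deleting
one edge gives a neighbor, so $v\ge0$ on $A$. Theorem~\ref{thm:bgkn}, applied to
$v_+$, gives a neighbor $A'$ with $v_+(A')>v(A)$. After deleting its edges of
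negative weight, we have a neighbor that is heavier than $A$ with respect to $v$.
This is a contradiction.
\end{proof}

\subsection{Descent}

Let $\Psi\ge0$ be a function on $\cS$. The procedure \Descend\ starts at a given
set $A_0$. It moves to a neighbor as long as this decreases $\Psi$ by more than
$\delta/(4|F|)$. If $\Psi(A_0)=O(1)$, then it runs in polynomial time, and the
final set $A$ satisfies $\Psi(A)=O(1)$ and
\begin{equation}\label{eq:stop}
 \partial\Psi\ge-\delta\qquad\text{for every steering from }A.
\end{equation}

\begin{lemma}\label{lem:drift}
Consider a steering from $A$ to $b$. Let $a:F\to[0,2\eta]$, and let $t=O(1)$
satisfy $a(b)=t+O(\delta)$ and $s:=a(A)-t=O(1)$. Then
\[
 \sum_{A'}y(A')\,a(A\triangle A')^2=O(\delta)
 \qquad\text{and}\qquad
 \partial\bigl((a-t)^2\bigr)\le-2s^2+O(\delta).
\]
\end{lemma}

\begin{proof}
We have $a(A\triangle A')\le16\delta$ for every neighbor, and
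$\sum_{A'}y(A')\,a(A\triangle A')\le2(a(A)+a(b))=O(1)$. This gives the first
claim. By~\eqref{eq:steer}, $\partial a=-s+O(\delta)$. Expanding the square gives
$\partial((a-t)^2)\le2s\,\partial a+O(\delta)$ and thus the second claim.
\end{proof}

\begin{lemma}\label{lem:round}
Let $\cS$ be the family of all matchings of a multigraph or of all triangle-free
$2$-matchings of a graph. Let $O(1)$ functions $a_j:F\to[0,2\eta]$ and targets
$t_j=O(1)$ be given. Assume that some $b$ in the convex hull of $\cS$ satisfies
$a_j(b)=t_j+O(\delta)$ for all $j$. Then, without knowing $b$, we can find in
polynomial time a set $A\in\cS$ with $a_j(A)=t_j+O(\sqrt\delta)$ for all $j$.
\end{lemma}

\begin{proof}
Run \Descend\ from the empty set with $\Psi=\sum_j(a_j-t_j)^2$. By
Lemma~\ref{lem:match} with $R=\emptyset$ or by Lemma~\ref{lem:tri}, and by
convexity, there is a steering from the final set $A$ to $b$.
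Lemma~\ref{lem:drift} and~\eqref{eq:stop} yield
$-\delta\le\partial\Psi\le-2\Psi(A)+O(\delta)$.
\end{proof}

We apply this together with Edmonds' theorem~\cite{Edm}: a vector $b\ge0$ is a
convex combination of matchings if and only if its sum at every node is at most
one and its sum inside every odd node set $U$ is at most $(|U|-1)/2$.

\section{Approximation Algorithms}\label{sec:alg}

\subsection{Light Instances}

An instance with nonnegative rational weights is \emph{light} if $w(e)\le\eta$
for all edges $e$ and there is a Hamiltonian cycle $H$ with
$1\le w(H)\le1+\eta$. This implies $n\ge1/\eta$. The next lemma is a version of
the guessing step in~\cite{Man}. It holds for directed and for undirected graphs.

\begin{lemma}\label{lem:light}
Let $\alpha\in(0,1]$. Suppose that a polynomial-time algorithm finds a collection
$P$ of paths with $w(P)\ge\alpha$ in every light instance with at most $k$
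objectives. Then $k$-criteria Max-TSP has a polynomial-time $\alpha-2\eps$
approximation.
\end{lemma}

\begin{proof}
Let $\tau=\eps^2\eta/(4k)$. If $n\le k/\tau$, we output all Hamiltonian cycles.
Otherwise, fix a Hamiltonian cycle $\hat H$ and ignore the objectives that vanish
on it. The \emph{size} of $e\in\hat H$ is $\sum_iw_i(e)/w_i(\hat H)$. Call $e$
\emph{heavy} if its size exceeds $\eps\eta/2$ and \emph{tiny} if its size is at
most $\tau$. At most $2k/(\eps\eta)$ edges are heavy, and at most $k/\tau<n$
edges are not tiny.

Let $K$ be the union of those maximal subpaths of non-tiny edges of $\hat H$ that
contain a heavy edge. Let $H_0$ consist of the edges of $\hat H$ that touch no
vertex of $K$. There are at most $4k/(\eps\eta)$ other edges in $\hat H$, and
they are tiny. Hence $w(K)+w(H_0)\ge(1-\eps)w(\hat H)$.

Let $I=\{i\mid w_i(H_0)>\eps w_i(\hat H)\}$. For $i\in I$, let $W_i$ be the
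largest power of $1+\eta$ that does not exceed $w_i(H_0)$. We form an instance
with the objectives $w_i/W_i$ for $i\in I$. In it, we reset to zero the weight
vector of every edge that touches $K$ or has a component above $\eta$. No edge of
$H_0$ is reset, because none is heavy. So $\hat H$ shows that the instance is
light.

We compute $P$ for this instance (or take $P=\emptyset$ if $I=\emptyset$), remove
the edges that touch $K$, add $K$, and extend the result to a Hamiltonian cycle.
For $i\in I$, its weight is at least
$w_i(K)+\alpha W_i\ge(\alpha-\eps-\eta)w_i(\hat H)$. For $i\notin I$, it is at
least $w_i(K)\ge(1-2\eps)w_i(\hat H)$.

There are only polynomially many choices for $K$, $I$, and the $W_i$. We try all
of them and discard runs that fail or exceed the time bound.
\end{proof}

\subsection{Multi-Criteria Max-ATSP}

Consider a light directed instance with its unknown Hamiltonian cycle $H$. Let
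$Q$ be the polytope of all $x\in[0,1]^E$ such that every vertex has indegree and
outdegree one under $x$, every nonempty $S\subsetneq V$ spans edges of total
value at most $|S|-1$, and $1\le w(x)\le2$. Then $H\in Q$, and we can separate
over $Q$ by minimum cut computations. Algorithm~\ref{alg:atsp} takes a point
$x\in Q$ and either rounds it or separates it from $H$. We explain its steps in
order.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Require light directed instance, $x\in Q$
\State compute a matching $M$ as in Lemma~\ref{lem:M} and build $G_M$
\State compute an admissible matching $A$ of $G_M$ by \Descend\ with
       potential~\eqref{eq:psi}
\If{there is no safe steering from $A$ to $x^M$}
  \State \Return an inequality that separates $x$ from $H$
\EndIf
\State repair the bad cycles of $Z(A)$ to obtain a tame multigraph $Z$
\State \Return the collection of paths that Theorem~\ref{thm:dec} finds in $Z$
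\end{algorithmic}
\caption{Rounding or cutting for $k$-criteria Max-ATSP.}\label{alg:atsp}
\end{algorithm}

\subsubsection{Choosing the Matching}

Let $\Lambda$ be the set of vectors $\lambda\ge0$ in $\mathbb R^k$ whose entries
are multiples of $\eps/k$ and have a sum in $[1-\eps,1]$. Then
$|\Lambda|=O(1)$. Put $w_\lambda=\sum_i\lambda_iw_i$. For an edge $e$ with
reverse edge $\bar e$, define
\[
 m_e=x_e+x_{\bar e}\le1,\qquad
 \pi_e=\frac{2x_ex_{\bar e}}{1+m_e},\qquad
 d_\lambda(e)=\min\bigl\{w_\lambda(\bar e),\,(w_\lambda(e)-w_\lambda(\bar e))_+\bigr\}.
\]
Here $\pi_e$ will bound the frequency of the cycle $\{e,\bar e\}$, and
$d_\lambda(e)$ will bound the cost of repairing it. Note that
\begin{equation}\label{eq:d}
 d_\lambda(e)+d_\lambda(\bar e)\le\min\{w_\lambda(e),w_\lambda(\bar e)\}.
\end{equation}
The \emph{gain} and the \emph{costs} of $e=(t,z)$ are
\[
 g(e)=(1-x_{\bar e})\,w(e)+x_{\bar e}\,w(\bar e),\qquad
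 c_\lambda(e)=\sum_{r=(t,h),\ h\ne z}\pi_r\,d_\lambda(r).
\]
Since $\pi_r\le2x_r$, all components of these lie in $[0,2\eta]$.

\begin{lemma}\label{lem:M}
In polynomial time, we can find a set $M$ of vertex-disjoint edges with
$w(M)=O(1)$, $g(M)=\frac12w(x)+O(\sqrt\delta)$, and
$c_\lambda(M)\le\frac1{17}w_\lambda(x)+O(\sqrt\delta)$ for all
$\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
The point $(1-\eta)x/2$ satisfies Edmonds' conditions in the underlying
undirected multigraph. For the set $V$ itself, this uses $n\ge1/\eta$. By
Lemma~\ref{lem:round}, we find $M$ such that $w(M)$, $g(M)$, and all
$c_\lambda(M)$ are within $O(\sqrt\delta)$ of their values at $x/2$.

We have $g(x)=w(x)$, because the terms with $x_ex_{\bar e}$ cancel. Since all
outdegrees are one, $c_\lambda(x)=\sum_r(1-x_r)\pi_rd_\lambda(r)$. It remains to
bound this by $\frac2{17}w_\lambda(x)$.

Consider a pair $r,\bar r$ with $w_\lambda(r)\ge w_\lambda(\bar r)$, and let
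$p=x_r$, $q=x_{\bar r}$, and $d=d_\lambda(r)$. Then $d_\lambda(\bar r)=0$,
$w_\lambda(\bar r)\ge d$, and $w_\lambda(r)\ge2d$. So the pair contributes at
least $(2p+q)d$ to $w_\lambda(x)$, and it suffices to prove
$17pq(1-p)\le(1+p+q)(2p+q)$. This inequality is equivalent to
\[
 q^2-\varphi q+2p(1+p)\ge0,\qquad\text{where }\varphi=14p-1-17p^2.
\]
It holds for all $q\ge0$ if $\varphi_+^2\le8p(1+p)$. We have
$\varphi\le\min\{6p,\ 4p+\frac12,\ 2\}$, as the three differences are quadratics
with discriminants $-4$, $-2$, and $-8$. The squares of the three bounds are at
most $8p(1+p)$ on $[0,\frac14]$, $[\frac14,\frac25]$, and $[\frac25,1]$,
respectively.
\end{proof}

\subsubsection{The Auxiliary Graph}

The undirected graph $G_M$ has nodes $v^+$ and $v^-$ for every $v\in V$, and a
node $v^\circ$ for every $v$ covered by $M$. Each of its edges has an edge of $G$
as its \emph{label} and inherits the weight of that edge.
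\begin{itemize}
\item For $e=(u,v)$ with $e,\bar e\notin M$, there is an edge $u^+v^-$ with label
$e$. We also call this edge $e$.
\item For $e=(u,v)\in M$, there are edges $u^\circ u^+$, $v^\circ v^-$, and
$u^\circ v^\circ$ with label $e$, and edges $u^\circ u^-$ and $v^\circ v^+$ with
label $\bar e$.
\end{itemize}
A matching $A$ of $G_M$ is \emph{admissible} if it covers all nodes $v^\circ$.
The edges at these nodes form disjoint trees of diameter three, so
Lemma~\ref{lem:match} applies to the admissible matchings. Let $Z(A)$ be the
multigraph on $V$ formed by the labels of $A$.

The vector $x^M$ has value $1-m_e$ on the edge $u^\circ v^\circ$ for
$e=(u,v)\in M$. On every other edge, it has the $x$-value of the label. For fixed
$M$, the map $x\mapsto x^M$ is affine, and $H^M$ is an admissible matching.
Moreover,
\begin{equation}\label{eq:xM}
 w(x^M)=w(x)+g(M)=\tfrac32w(x)+O(\sqrt\delta).
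\end{equation}
Let $\cR$ be the set of edges $(t,h)\notin M$ such that $t$ is the tail of an
edge of $M$. Then $c_\lambda(M)=\sum_{r\in\cR}\pi_rd_\lambda(r)$.

\begin{lemma}\label{lem:repair}
Let $A$ be admissible. The vertices of $Z(A)$ can be marked as forks and joins
such that the bad cycles are vertex-disjoint and each has the form
$\{r,\bar r\}\subseteq A$ with $r\in\cR$. Suppose that, for each bad cycle, we
either delete $\bar r$ or replace $r$ by a second copy of $\bar r$. Then the
result is tame for a suitable marking.
\end{lemma}

\begin{proof}
Vertices not covered by $M$ are joins. Let $(u,v)\in M$. If
$u^\circ v^\circ\in A$, then $u$ is a fork and $v$ is a join. Otherwise, $Z(A)$
has two edges between $u$ and $v$, and each of $u$ and $v$ has at most one
further edge. There are four cases:
\begin{center}
\begin{tabular}{llll}
partners of $u^\circ,v^\circ$&edges between $u$ and $v$&$u$&$v$\\\hline
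$u^+,v^-$&$(u,v)$ twice&fork&join\\
$u^-,v^+$&$(v,u)$ twice&join&fork\\
$u^+,v^+$&$(u,v)$ and $(v,u)$&join&join\\
$u^-,v^-$&$(u,v)$ and $(v,u)$&fork&fork
\end{tabular}
\end{center}
The degree bounds hold in every case, and $u$ and $v$ do not form a bad cycle.

So a bad cycle with fork $t$ and join $h$ consists of the edges $r=t^+h^-$ and
$\bar r=h^+t^-$ of $A$. Then $t^\circ$ cannot be matched to $t^+$ or $t^-$, and
neither can $h^\circ$, if it exists, be matched to $h^+$ or $h^-$. Hence the only
other edge at $t$ is an edge of $M$ leaving $t$, which shows $r\in\cR$. The only
possible other edge at $h$ is an edge of $M$ entering $h$. The reverse edges of
these two do not occur in $Z(A)$. In particular, bad cycles are vertex-disjoint.

After either repair, $t$ and $h$ lie on no cycle of length two. After the second
one, we mark $t$ as a join and $h$ as a fork.
\end{proof}

With respect to $w_\lambda$, the cheaper of the two repairs costs at most
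$d_\lambda(r)$.

\subsubsection{Keeping Bad Cycles Rare}

For $j=0,\dots,1/\eps$, let $\cR_j=\{r\in\cR\mid j\eps\le m_r<(j+1)\eps\}$ and
$\rho_j=1+j\eps$. For $\lambda\in\Lambda$, define
\[
 U_{\lambda j}(A)=\sum_{r\in\cR_j}d_\lambda(r)A_rA_{\bar r},\qquad
 a_{\lambda j}(A)=\sum_{r\in\cR_j}d_\lambda(r)\,(x_{\bar r}A_r+x_rA_{\bar r}),
\]
and $t_{\lambda j}=a_{\lambda j}(x^M)=\sum_{r\in\cR_j}2x_rx_{\bar r}d_\lambda(r)$.
By~\eqref{eq:d}, the coefficients of $a_{\lambda j}$ are bounded by those of
$w_\lambda$, and
\begin{equation}\label{eq:lip}
 |U_{\lambda j}(A')-U_{\lambda j}(A)|\le w_\lambda(A\triangle A')
\end{equation}
for all edge sets $A$ and $A'$. We run \Descend\ on the admissible matchings with
the potential
\begin{equation}\label{eq:psi}
 \Psi(A)=\|w(A)-w(x^M)\|_2^2+\sum_{\lambda,j}\Bigl[
 \bigl(a_{\lambda j}(A)-t_{\lambda j}\bigr)^2+
 \bigl(U_{\lambda j}(A)-t_{\lambda j}/\rho_j\bigr)_+^2\Bigr].
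\end{equation}
We start at $A_0=\{u^\circ v^\circ\mid(u,v)\in M\}$. Since $w(A_0)=w(M)=O(1)$, we
have $\Psi(A_0)=O(1)$. Let $A$ be the final matching. Then $w(A)=O(1)$.

A steering from $A$ is \emph{safe} if the following holds for every $r\in\cR$.
\begin{itemize}
\item If $r,\bar r\notin A$, then no neighbor with positive rate contains both.
\item If $r,\bar r\in A$, then the neighbors that do not contain both have total
rate at least one.
\end{itemize}

\begin{lemma}\label{lem:cut}
In polynomial time, we can either confirm that there is a safe steering from $A$
to $x^M$, or find a linear inequality that is satisfied by $H$ and violated by
$x$.
\end{lemma}

\begin{proof}
Keep $M$ and $A$ fixed, and let $x'\in Q$ vary. The safe steerings from $A$ to
$(x')^M$ are the solutions of a linear system of polynomial size. Its matrix does
not depend on $x'$, and its right-hand side is affine in $x'$. For $x'=H$, the
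system is feasible: $H^M$ never contains both $r$ and $\bar r$, so the steering
of Lemma~\ref{lem:match} is safe. If the system is infeasible for $x'=x$, then a
Farkas certificate gives the desired inequality.
\end{proof}

\begin{lemma}\label{lem:rare}
If there is a safe steering from $A$ to $x^M$, then
$w(A)=\frac32w(x)+O(\sqrt\delta)$ and, for all $\lambda\in\Lambda$,
\[
 \sum_{r\in\cR}d_\lambda(r)A_rA_{\bar r}\le\frac{1+\eps}{17}\,w_\lambda(x)+O(\sqrt\delta).
\]
\end{lemma}

\begin{proof}
For every $r\in\cR$, we claim that
\[
 \partial(A_rA_{\bar r})\le-(1+m_r)A_rA_{\bar r}+(1+\delta)(x_{\bar r}A_r+x_rA_{\bar r}).
\]
If $A$ contains neither edge, then both sides are zero by safety. If $A$ contains
exactly one, then the left side is at most the rate at which the other is added,
and the claim follows from~\eqref{eq:steer}. If $A$ contains both, then the left
side is at most $-1$ by safety, and the right side is at least $-1$.

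Fix $\lambda$ and $j$ and drop these indices. Summing over $\cR_j$ and using
$1+m_r\ge\rho$ gives
\[
 \partial U\le-\rho\,U(A)+a(A)+O(\delta).
\]
Let $s=a(A)-t$ and $u=(U(A)-t/\rho)_+$. If $u>0$, then
$\partial U\le-\rho u+s+O(\delta)\le-u+s+O(\delta)$. All real $z$ and $\Delta$
satisfy $(z+\Delta)_+^2\le z_+^2+2z_+\Delta+\Delta^2$. Together
with~\eqref{eq:lip} and the first part of Lemma~\ref{lem:drift} for $w_\lambda$,
this yields
\[
 \partial\bigl((U-t/\rho)_+^2\bigr)\le2u\,\partial U+O(\delta)\le-2u^2+2us+O(\delta).
\]
By Lemma~\ref{lem:drift}, $\partial((a-t)^2)\le-2s^2+O(\delta)$. The sum of these
two bounds is at most $-u^2-s^2+O(\delta)$. Lemma~\ref{lem:drift} also applies to
each component of the first term of $\Psi$. Altogether,
$\partial\Psi\le-\Psi(A)+O(\delta)$, so $\Psi(A)=O(\delta)$ by~\eqref{eq:stop}.

The first claim now follows from~\eqref{eq:xM}. For $r\in\cR_j$, we have
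$1+m_r\le(1+\eps)\rho_j$. Hence
\[
 \sum_jU_{\lambda j}(A)\le\sum_j\frac{t_{\lambda j}}{\rho_j}+O(\sqrt\delta)
 \le(1+\eps)\,c_\lambda(M)+O(\sqrt\delta),
\]
and Lemma~\ref{lem:M} gives the second claim.
\end{proof}

\begin{theorem}\label{thm:atsp}
For all fixed $k\ge1$ and $\eps>0$, there is a deterministic polynomial-time
$\frac{49}{68}-\eps$ approximation for $k$-criteria Max-ATSP.
\end{theorem}

\begin{proof}
Consider a light instance. We run the ellipsoid method to find a point of the
polytope $\{H\}$. Given a strong separation oracle, it does so in polynomial
time~\cite[Theorem 6.4.1]{GLS}. We answer a query $x\notin Q$ with a violated
constraint of $Q$, and a query $x\in Q$ with the inequality of
Lemma~\ref{lem:cut}. We stop as soon as a safe steering exists. Until then, all
answers are valid for $\{H\}$. If the method ever reaches $x=H$, then a safe
steering exists. So we obtain, in polynomial time, $x\in Q$, $M$, and $A$ to
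which Lemma~\ref{lem:rare} applies.

Let $\lambda\in\Lambda$, so that $w_\lambda(x)\ge1-\eps$. If we repair every bad
cycle of $Z(A)$ in the way that is cheaper for $w_\lambda$, then the remaining
$w_\lambda$-weight is at least
\[
 \Bigl(\frac32-\frac{1+\eps}{17}\Bigr)(1-\eps)-O(\sqrt\delta)\ \ge\ \frac{49}{34}-3\eps=:\tau .
\]
We still need a single choice of repairs for all objectives. For every bad cycle,
let a variable in $[0,1]$ interpolate between its two repairs. For a vector
$\theta$ of such variables, let $W(\theta)\ge0$ be the resulting weight vector,
which is affine in $\theta$. Every probability vector $\mu\in\mathbb R^k$
satisfies $\mu\ge\lambda$ for some $\lambda\in\Lambda$. Thus
$\max_\theta\langle\mu,W(\theta)\rangle\ge\tau$ for all $\mu$. By the minimax
theorem, the polytope of all $\theta$ with $W(\theta)\ge\tau$ is not empty. We
compute one of its vertices. It has at most $k$ fractional entries, and rounding
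them costs at most $2k\eta\le\eps$.

By Lemma~\ref{lem:repair}, we get a tame multigraph $Z$ with
$w(Z)\ge\frac{49}{34}-4\eps\ge1$. Since $\eta\le\eps^3/(4k^2)$,
Theorem~\ref{thm:dec} yields a collection $P$ of paths with
\[
 w(P)\ge\Bigl(\frac12-\eps\Bigr)\Bigl(\frac{49}{34}-4\eps\Bigr)\ge\frac{49}{68}-4\eps .
\]
Lemma~\ref{lem:light} gives the ratio $\frac{49}{68}-6\eps$, and we rescale
$\eps$.
\end{proof}

\subsection{Multi-Criteria Max-STSP}

Let $C$ be an undirected cycle cover in which all cycles have length at least
four. We orient each cycle and denote by $e_v$ the edge of $C$ that leaves $v$.

The auxiliary graph $G_C$ has all vertices as nodes. For every cycle of $C$, with
vertex set $S$, it also has a set $D_S$ of $|S|-1$ new nodes. There are two kinds
of edges.
\begin{itemize}
\item Every edge of $G$ outside of $C$ is an edge of $G_C$ and is its own label.
\item Every $v\in S$ is joined to every node of $D_S$ by an edge with label
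$e_v$.
\end{itemize}
Again, edges inherit the weights of their labels.

\begin{lemma}\label{lem:paths}
The labels of any matching of $G_C$ are distinct and form a collection of paths.
\end{lemma}

\begin{proof}
All edges with label $e_v$ contain $v$, so the labels are distinct. A vertex $v$
is incident to at most two labels: that of the matching edge at $v$, and the edge
of $C$ that enters $v$.

Suppose that $\ell$ labels form a cycle. Each of the corresponding matching edges
covers one of the $\ell$ vertices of this cycle, and an edge of the first kind
covers two. So all of them are of the second kind, and the cycle belongs to $C$.
But then $|S|$ vertices are matched into $D_S$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:poly}
For every collection $J$ of paths, the matching polytope of $G_C$ contains a
point $b$ with $w(b)=\frac35w(C)+\frac15w(J)$.
\end{lemma}

\begin{proof}
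Put $b_e=J_e/5$ on the edges of the first kind, and let $\nu_v$ be the sum of
these values at $v$. For $v\in S$, spread the amount $\kappa_v=(3+J_{e_v})/5$
evenly over the edges from $v$ to $D_S$. Then $b$ has the claimed weight. We
check Edmonds' conditions.

Since $J$ has maximum degree two, $\kappa_v+\nu_v\le1$. Since $J$ is acyclic and
$|S|\ge4$, we have $\kappa(S)\le(4|S|-1)/5\le|S|-1$. So the conditions at the
nodes hold.

Let $U$ be an odd node set, and let $b[U]$ be the sum of $b$ inside $U$. We have
to show $|U|-2b[U]\ge1$. For a cycle $S$, write $X=U\cap S$, $d=|U\cap D_S|$,
$D=|S|-1$, and $K=\kappa(X)\le D$. Then $|U|-2b[U]\ge\sum_S\sigma_S$, where
\[
 \sigma_S:=|X|+d-\frac{2dK}D-\nu(X)\ \ge\ \Bigl(1-\frac KD\Bigr)d+\frac KD\,(D-d).
\]
We distinguish four cases.
\begin{enumerate}
\item If $0<d<D$, then $\sigma_S\ge1$.
\item If $d=0$, then $\sigma_S\ge K\ge\frac35|X|$.
\item If $d=D$ and $X\ne S$, then $\sigma_S\ge D-\frac45|X|$. This is at least
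$\frac35$, and it is at least $1$ unless $|X|=D$.
\item If $d=D$ and $X=S$, then $2\kappa(S)+\nu(S)\le\frac85|S|$ gives
$\sigma_S\ge\frac25|S|-1\ge\frac35$.
\end{enumerate}
So $\sigma_S\ge\frac35$ if $U$ meets $S\cup D_S$, and $\sigma_S=0$ otherwise. We
are done if $U$ meets two such sets.

Now let $U\subseteq S\cup D_S$. Since $|U|$ is odd, we have $\sigma_S\ge1$ unless
$|U|=1$ or $U=S\cup D_S$. The first case is trivial. In the second, $J$ has at
most $|S|-1$ edges inside $S$. Hence
$b[U]\le(4|S|-1)/5\le|S|-1=(|U|-1)/2$.
\end{proof}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Require light undirected instance
\State find a triangle-free $2$-matching $C$ with $w(C)=1+O(\sqrt\delta)$
\State close the paths of $C$ to a cycle of length at least four, using new vertices
\State find a matching $A$ of $G_C$ with $w(A)=\frac35w(C)+\frac15+O(\sqrt\delta)$
\State \Return the labels of $A$ that are edges of the original graph
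\end{algorithmic}
\caption{Finding paths for $k$-criteria Max-STSP.}\label{alg:stsp}
\end{algorithm}

\begin{theorem}\label{thm:stsp}
For all fixed $k\ge1$ and $\eps>0$, there is a deterministic polynomial-time
$\frac45-\eps$ approximation for $k$-criteria Max-STSP.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:stsp} on a light instance. Its Hamiltonian cycle $H$ is
a triangle-free $2$-matching with $w(H)=1+O(\delta)$. So Lemma~\ref{lem:round}
carries out line~1.

In line~2, we link all paths of $C$, including isolated vertices, into one cycle.
Between consecutive paths, we insert three new vertices, all of whose edges have
weight zero. This does not change $w(C)$, and it gives a cycle cover whose cycles
have length at least four.

Let $J$ be $H$ without one of its edges. Then $w(J)=1+O(\delta)$. By
Lemma~\ref{lem:poly}, we can carry out line~3 with Lemma~\ref{lem:round}. By
Lemma~\ref{lem:paths}, the output is a collection of paths. Its weight is
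$\frac45+O(\sqrt\delta)\ge\frac45-\eps$. Lemma~\ref{lem:light} gives the ratio
$\frac45-3\eps$, and we rescale $\eps$.
\end{proof}

\section{Remarks}\label{sec:rem}

Our ratio for Max-ATSP is $\frac{49}{68}=\frac34-\frac1{34}$, and the whole loss
of $\frac1{34}$ comes from repairing bad cycles. We have not been able to avoid
it, so the ratio $\frac34-\eps$ remains open for multi-criteria Max-ATSP.

For Max-STSP, the limit comes from cycles of length four in
Lemma~\ref{lem:poly}. Noguchi and Terao~\cite{NT} recently gave an approximation
scheme for unweighted $2$-matchings without cycles of length at most four. Our
approach would need a weighted counterpart in order to benefit from it.

Both results are obtained by direct constructions. We do not know whether every
$\alpha$ approximation for Max-TSP can be turned into an $\alpha-\eps$
approximation for $k$-criteria Max-TSP. Finally, the degree of our running-time
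bounds depends on $k$ and $\eps$. It would be desirable to achieve the same
ratios in time polynomial in $1/\eps$, as~\cite{BMP} does for its ratios.

\end{document}
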